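\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

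\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Manin's conjecture for biquadratic hypersurfaces]
{A short proof of Manin's conjecture for\\ biquadratic hypersurfaces in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 11D45 (11G35, 11G50, 11P55)}

\begin{abstract}
A short proof is given of the theorem of Browning and Hu, which confirms the
Manin--Peyre conjecture for smooth hypersurfaces of bidegree $(2,2)$ in
$\PP^{n-1}\times\PP^{n-1}$ when $n>35$. It rests on one Weyl inequality that
is uniform in the shape of the box, and it works for $n>24$.
\end{abstract}

\maketitle
\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F(\x;\y)$ be a form with integer coefficients that is quadratic in
$\x=(x_1,\dots,x_n)$ and quadratic in $\y=(y_1,\dots,y_n)$. Suppose that the
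hypersurface
$$
X:\quad \{F(\x;\y)=0\}\subset \PP^{n-1}\times\PP^{n-1}
$$
is smooth and has a rational point. Writing $|\cdot|$ for the sup-norm and
representing rational points by pairs of primitive integer vectors, we obtain
an anticanonical height $H(x,y)=(|\x||\y|)^{n-2}$. For large $n$ and a
suitable open set $U\subset X$, the conjecture of Manin \cite{FMT}, as refined
by Peyre \cite{P}, takes the form
\begin{equation}\label{eq:manin}
N_U(B)=\#\{(x,y)\in U(\QQ): H(x,y)\leq B\}\sim cB\log B,
\end{equation}
with an explicit constant $c>0$.

The circle method has been applied to several problems of this kind. Bilinear
equations were treated by Robbiani \cite{R} and Spencer \cite{Sp}, and
diagonal multihomogeneous equations by Blomer and Br\"udern \cite{BB}.
Schindler \cite{S1,S2} dealt with general bihomogeneous forms, and in bidegree
$(2,2)$ her work gives \eqref{eq:manin} for $n>193$. Browning and Hu \cite{BH}
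lowered this to $n>35$. We know of no later improvement or alternative proof;
see \cite[\S 1]{BV} for a recent overview.

Our aim is to give a simple proof of the Browning--Hu theorem, with the same
open set. Let $F_\x$ denote $F$ as a quadratic form in $\y$, let $F_\y$ denote
$F$ as a quadratic form in $\x$, and put
\begin{equation}\label{eq:Z}
Z=\{(x,y)\in X: \det(F_\x)\det(F_\y)=0\}.
\end{equation}
The simpler argument also needs fewer variables.

\begin{thm}\label{t:1}
Suppose that $n>24$ and that $X$ is as above. Then \eqref{eq:manin} holds for
$U=X\setminus Z$, and $c$ is Peyre's constant.
\end{thm}

Both earlier proofs count solutions with $|\x|\leq P$ and $|\y|\leq Q$, where
$P\leq Q$, and divide into cases according to the shape of the box. When
$\log Q/\log P$ is small they quote the main theorem of \cite{S1}. Otherwise
they prove an asymptotic formula for each quadric $F_\x=0$, uniformly in $\x$,
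and sum the main terms by comparing the two methods in a range where both
apply. In \cite{BH} the quadrics are handled by the smooth $\delta$-function
method, and the points with $\det(F_\y)=0$ are removed by a uniform upper
bound for rational points on projective varieties.

None of these tools is used here. We divide into cases according to the
frequency $\alpha$ instead. Let $R$ be the height of the simplest good rational
approximation to $\alpha$, in the sense of \eqref{eq:R}. If $R\leq P^3$, then
differencing in $\y$ and in $\x$ saves about $R^{n/12}$ in the exponential
sum. If $R>P^3$, then differencing in $\y$ alone saves about
$(R/P^2)^{n/2}\geq R^{n/6}$, provided that we sum only over $\x$ with
$\det(F_\x)\neq0$. Thus one bound holds for all $\alpha$ and all boxes. With
smooth weights it loses no factor $\log Q$, so we need only a bounded number
of major arcs, on which the exponential sum is a Riemann sum. The points with
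$\det(F_\y)=0$ are then negligible because they lie in a closed set of measure
zero.

The individual steps have well-known sources. Differencing once in each group
of variables comes from Schindler \cite{S1}, who attributes the suggestion to
Wooley and builds on Birch \cite{B}. She differences in one group only in
\cite[\S 5]{S2}, in order to count points on single fibres.
Lemma~\ref{lem:shrink} is a Gaussian version of her non-symmetric form
\cite[Lemma 3.1]{S1} of Davenport's shrinking lemma \cite[Lemma~12.6]{D}; see
Bernert \cite{Be} for another short proof in the symmetric case. The use of
theta series to avoid logarithmic losses in quadratic Weyl sums can be found
in work of G\"otze \cite{G}, and \S\ref{s:3} is a crude form of the hyperbola
method of \cite{BB}. What appears to be new is the combination of the two Weyl
bounds in a single application of the circle method.

\section{Lopsided boxes and the circle method}

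Let $\Omega=(\RR^n\setminus\{\0\})^2$ and put
$$
\cA_1=\{\x\in\ZZ^n:\det(F_\x)\neq0\},\qquad
\cA_2=\{\y\in\ZZ^n:\det(F_\y)\neq0\}.
$$
This section concerns the sum
$$
N(w;P,Q)=\sum_{\substack{\x\in\cA_1,\ \y\in\ZZ^n\\ F(\x;\y)=0}}w(\x/P,\y/Q),
$$
where $w\in C_c^\infty(\Omega)$ and $1\leq P\leq Q$. Only the shorter vector
is restricted.

By smoothness and Euler's identity, $\nabla F$ has no zero in $\Omega$. Let
$\omega$ be the Leray measure, namely surface measure on $\Omega\cap\{F=0\}$
divided by the Euclidean length of $\nabla F$. We view it as a Radon measure
on $\Omega$. The singular series is $\fS=\prod_p\sigma_p$, where
$$
\sigma_p=\lim_{r\to\infty}p^{-r(2n-1)}
\#\{(\x,\y)\bmod p^r:F(\x;\y)\equiv0\bmod p^r\}.
$$

\begin{thm}\label{t:2}
Let $n>24$ and $w\in C_c^\infty(\Omega)$. Then $\fS$ converges absolutely and
$N(w;P,Q)\ll(PQ)^{n-2}$ for $1\leq P\leq Q$. Moreover,
$$
N(w;P,Q)=\left(\fS\int w\dd\omega+o(1)\right)(PQ)^{n-2}
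$$
as $P\to\infty$, uniformly for $Q\geq P$.
\end{thm}

We write $e(t)=e^{2\pi it}$, and $|\cdot|_2$ for the Euclidean norm. The
sup-norm distance from $\bla$ to the nearest integer vector is $\|\bla\|$.
The number $\ve\in(0,1)$ is arbitrary. Implied constants may depend on $F$,
$w$ and $\ve$, except in \S\ref{s:theta}, where they depend only on $n$, $k$
and $\ve$.

\subsection{Consequences of smoothness}

For a quadratic form $f$, let
$\widetilde f(\bu,\bv)=f(\bu+\bv)-f(\bu)-f(\bv)$ be its polar form. Then
$\widetilde F_\x(\bu,\bv)=\bu^T\M(\x)\bv$, where $\M(\x)$ is a symmetric
matrix of integral quadratic forms and $\nabla_\y F=\M(\x)\y$. Polarising
$\widetilde F_\x(\bu_3,\bu_4)$ with respect to $\x$ gives an integral
quadrilinear form $\Gamma(\bu_1,\bu_2,\bu_3,\bu_4)$.

Given any multilinear form $\Phi(\bu_1,\dots,\bu_k)$, we write
$\Phi=\bu_i\cdot\Phi_i$. Thus $\Phi_i$ is a vector of $n$ forms in the $\bu_j$
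with $j\neq i$.

\begin{lem}\label{lem:geom}
Neither $\det(F_\x)$ nor $\det(F_\y)$ is identically zero. For $K\geq1$ and
$1\leq i\leq4$, the system $\Gamma_i=\0$ has $O(K^{2n})$ integer solutions in
$[-K,K]^{3n}$.
\end{lem}

\begin{proof}
We claim that $V=\{(\x,\y)\in\CC^{2n}:\M(\x)\y=\0\}$ has dimension at most
$n$. This is clear for the part with $\x=\0$. Partition
$\CC^n\setminus\{\0\}$ into finitely many smooth irreducible locally closed
sets $D$, on each of which $\ker\M(\x)$ has constant dimension $r$. The part
of $V$ above $D$ is a vector bundle of rank $r$, on which $F$ and $\nabla_\y F$
vanish. Differentiating $F$ along this bundle shows that
$$
\bt\cdot\nabla_\x F(\x;\y)=0
\qquad(\x\in D,\ \y\in\ker\M(\x),\ \bt\in T_\x D).
$$
For fixed $\x\in D$, the condition $\nabla_\x F=\0$ therefore amounts to
$n-\dim D$ homogeneous equations in $\y\in\ker\M(\x)$. A non-zero solution
would give a singular point of $X$. Hence $r\leq n-\dim D$, which proves the
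claim. Taking $D$ of dimension $n$ also shows that $\det(F_\x)$ is not
identically zero.

Since $\Gamma_4(\x,\x,\y)=2\M(\x)\y$, the affine cone $\Gamma_4=\0$ meets the
subspace $\bu_1=\bu_2$, of codimension $n$, in a copy of $V$. So the cone has
dimension at most $2n$. A fixed affine variety of dimension $d$ has $O(K^d)$
integer points of norm at most $K$ (see \cite[\S 3]{B}), and this settles the
case $i=4$. The remaining assertions follow by symmetry.
\end{proof}

One could instead quote the bound $\dim V\leq n+1$ of \cite[Lemma 2.2]{S2}, at
the cost of one variable in Theorem \ref{t:1}.

\subsection{Gaussian sums}\label{s:theta}

Put $g(\bu)=\exp(-\pi|\bu|_2^2)$, in any dimension. For $L>0$ and
$\bc,\bla\in\RR^n$, Poisson summation gives
\begin{equation}\label{eq:poisson}
L^{-n}\sum_{\bv\in\ZZ^n}g\left(\frac{\bv+\bc}{L}\right)e(\bla\cdot\bv)
=\sum_{\m\in\ZZ^n}g(L(\bla-\m))\,e(\bc\cdot(\m-\bla)).
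\end{equation}
Let $\vartheta_L(\bla)$ be the value at $\bc=\0$. The right hand side shows
that $\vartheta_L(\bla)$ is positive, that it bounds the modulus of
\eqref{eq:poisson} for every $\bc$, and that
\begin{equation}\label{eq:decay}
\vartheta_L(\bla)\ll\exp(-L^2\|\bla\|^2)\qquad(L\geq1).
\end{equation}
For a real $k$-linear form $\Phi$ and $P_1,\dots,P_k>0$, define
$$
\Theta(\Phi;P_1,\dots,P_k)=\sum_{\bu_1,\dots,\bu_k\in\ZZ^n}
e(\Phi(\bu_1,\dots,\bu_k))\prod_{i=1}^k\frac{g(\bu_i/P_i)}{P_i^n}.
$$
The sum over $\bu_i$ produces $\vartheta_{P_i}(\Phi_i)$, and so $\Theta>0$.
Weyl differencing takes the following form.

\begin{lem}\label{lem:diff}
For any real quadratic form $f$, any $\bxi\in\RR^n$ and any $P>0$,
$$
\Big|P^{-n}\sum_{\bv\in\ZZ^n}g(\bv/P)e(f(\bv)+\bxi\cdot\bv)\Big|^2
\leq\Theta(\widetilde f;\sqrt2P,P/\sqrt2).
$$
\end{lem}

\begin{proof}
Expand the square, calling the variables $\bv+\bu$ and $\bv$. The
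parallelogram law turns the left hand side into
$$
P^{-2n}\sum_{\bu}g\left(\frac{\bu}{\sqrt2P}\right)e(f(\bu)+\bxi\cdot\bu)
\sum_{\bv}g\left(\frac{\bv+\bu/2}{P/\sqrt2}\right)e(\widetilde f(\bu,\bv)).
$$
By \eqref{eq:poisson}, the modulus of the inner sum is at most the same sum
without the shift $\bu/2$.
\end{proof}

The next lemma moves two lengths apart while keeping their product fixed.

\begin{lem}\label{lem:shrink}
Let $\Phi$ be a real bilinear form, let $P_1,P_2\geq K>0$, and put $T=P_1P_2$.
Then
$$
\Theta(\Phi;P_1,P_2)\ll\Theta(\Phi;K,T/K)+\Theta(\Phi;T/K,K).
$$
\end{lem}

\begin{proof}
Let $\Lambda\subset\RR^{2n}$ be the lattice of vectors
$(\bu,T(\Phi_2(\bu)-\m))$ with $\bu,\m\in\ZZ^n$. For every $t>0$,
\eqref{eq:poisson} gives
$$
\Theta(\Phi;t,T/t)=t^{-n}\sum_{\z\in\Lambda}g(\z/t).
$$
By Hermite's theorem (see \cite[Prop.~1.6]{LLL}), $\Lambda$ has a basis
$\bb_1,\dots,\bb_{2n}$ with $\prod|\bb_i|_2\ll\det\Lambda$. If
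$\z=\sum m_i\bb_i$, then Cramer's rule and Hadamard's inequality yield
$|m_i||\bb_i|_2\ll|\z|_2$, whence $|\z|_2^2\asymp\sum m_i^2|\bb_i|_2^2$. Since
$\sum_{m\in\ZZ}\exp(-m^2/s^2)\asymp1+s$ for $s>0$, it follows that
$$
\Theta(\Phi;t,T/t)\asymp t^{-n}\prod_{i=1}^{2n}\left(1+\frac t{|\bb_i|_2}\right).
$$
The right hand side is a sum of powers of $t$ with positive coefficients. Each
term is monotonic, so its value at $t=P_1\in[K,T/K]$ is at most the sum of its
values at the two endpoints.
\end{proof}

We can now bound $\Theta$ by a count of short vectors. It is essential that
the loss below is $K^\ve$ rather than $T^\ve$.

\begin{lem}\label{lem:count}
Let $\Phi$ be a real $k$-linear form with $k\geq2$. Let
$P_1,\dots,P_k\geq K\geq1$ and put $T=P_1\cdots P_k$. Then
$$
\Theta(\Phi;P_1,\dots,P_k)\ll K^{-(k-1)n+\ve}(N_1+\dots+N_k),
$$
where $N_i$ is the number of $\bu\in\ZZ^{(k-1)n}$ with $|\bu|\leq K$ and
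$\|\Phi_i(\bu)\|\leq K^{k-1}/T$.
\end{lem}

\begin{proof}
Put $J=K^{1-\ve}$ and $L=T/J^{k-1}\geq1$. As the weights are positive, we may
apply Lemma \ref{lem:shrink} to any two of the variables, with the others held
fixed, and thereby reduce one of the two lengths to $J$. After $k-1$ such
steps we have $2^{k-1}$ terms, in each of which one length is $L$ and the rest
are $J$. Summing over the long variable, we obtain
$$
\Theta(\Phi;P_1,\dots,P_k)\ll J^{-(k-1)n}\sum_{i=1}^k
\sum_{\bu\in\ZZ^{(k-1)n}}g(\bu/J)\,\vartheta_L(\Phi_i(\bu)).
$$
By \eqref{eq:decay}, each summand is $O(1)$. If $\bu$ is not counted by $N_i$,
then $|\bu|/J>K^\ve$ or $L\|\Phi_i(\bu)\|>K^\ve$, and the summand is
$O(\exp(-K^{2\ve})g(\bu/(2J)))$. Such vectors contribute $O(1)$ in all to the
inner sum. Since $N_i$ counts the zero vector, the inner sum is $O(N_i)$. It
remains to rescale $\ve$.
\end{proof}

\subsection{The exponential sum}

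For $1\leq P\leq Q$, put $T=P^2Q^2$ and
$$
S(\alpha)=(PQ)^{-n}\sum_{\x\in\cA_1}\sum_{\y\in\ZZ^n}
w(\x/P,\y/Q)e(\alpha F(\x;\y)).
$$
We measure how well $\alpha$ is approximated by rationals by means of
\begin{equation}\label{eq:R}
R(\alpha)=\min_{q\in\ZZ,\ q\geq1}\max\{q,\,T\|q\alpha\|\}.
\end{equation}
Dirichlet's approximation theorem shows that $1\leq R(\alpha)\leq PQ$. The
following estimate is the heart of the proof.

\begin{lem}\label{lem:weyl}
We have $S(\alpha)\ll R(\alpha)^{-n/12+\ve}$, uniformly for $\alpha\in\RR$ and
$1\leq P\leq Q$.
\end{lem}

\begin{proof}
Write $R=R(\alpha)$. By definition,
\begin{equation}\label{eq:zero}
m\in\ZZ,\quad |m|<R,\quad \|m\alpha\|<R/T\quad\Longrightarrow\quad m=0.
\end{equation}
Let $\kappa\in(0,\frac12)$ be small in terms of $F$ and $w$. As
$S(\alpha)\ll1$, we may assume that $\kappa R^{1/3}\geq1$.

The function $w(\x,\y)/g(\y)$ is smooth and compactly supported. By Fourier
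inversion, $w$ is therefore $g(\y)$ times an absolutely convergent integral of
linear phases. Applying Cauchy's inequality to the sum over $\x$ and
Lemma~\ref{lem:diff} to the sum over $\y$, we find that
\begin{equation}\label{eq:first}
|S(\alpha)|^2\ll P^{-n}\sum_{\substack{\x\in\cA_1\\ |\x|\ll P}}
\Theta(\alpha\widetilde F_\x;\sqrt2Q,Q/\sqrt2).
\end{equation}

Suppose first that $R>P^3$, and take $K=\kappa R/P^2$. Since $R\leq PQ$, we
have $\kappa R^{1/3}\leq K\leq Q/\sqrt2$. Apply Lemma \ref{lem:count} with
$k=2$ to each term of \eqref{eq:first}. If $\bu$ is counted by $N_1$ or $N_2$,
then each coordinate $m$ of $\M(\x)\bu$ satisfies
$$
m\ll P^2K=\kappa R,\qquad \|m\alpha\|\leq K/Q^2=\kappa R/T.
$$
Thus $\M(\x)\bu=\0$ by \eqref{eq:zero}, and $\bu=\0$ because $\x\in\cA_1$.
Hence $|S(\alpha)|^2\ll K^{-n+\ve}\ll R^{-n/3+\ve}$, which is more than enough.

Suppose next that $R\leq P^3$, and take $K=\kappa R^{1/3}\leq P/\sqrt2$. Since
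$\Theta>0$, we may insert the weight $g(\x/P)$ in \eqref{eq:first} and extend
the sum to all $\x\in\ZZ^n$. Thus
$$
|S(\alpha)|^2\ll\sum_{\bu,\bv\in\ZZ^n}
\frac{g(\bu/(\sqrt2Q))\,g(\sqrt2\bv/Q)}{Q^{2n}}
\Big|P^{-n}\sum_{\x\in\ZZ^n}g(\x/P)e(\alpha\widetilde F_\x(\bu,\bv))\Big|.
$$
The outer weights have total mass $O(1)$, so Cauchy's inequality and
Lemma~\ref{lem:diff} give
$$
|S(\alpha)|^4\ll\Theta(\alpha\Gamma;\sqrt2P,P/\sqrt2,\sqrt2Q,Q/\sqrt2).
$$
Apply Lemma \ref{lem:count} with $k=4$. If $\bu$ is counted by $N_i$, then
each coordinate $m$ of $\Gamma_i(\bu)$ satisfies
$$
m\ll K^3=\kappa^3R,\qquad \|m\alpha\|\leq K^3/T=\kappa^3R/T.
$$
Thus $\Gamma_i(\bu)=\0$ by \eqref{eq:zero}, and $N_i\ll K^{2n}$ by
Lemma \ref{lem:geom}. We conclude that
$|S(\alpha)|^4\ll K^{-n+\ve}\ll R^{-n/3+\ve}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}

By orthogonality,
$$
\frac{N(w;P,Q)}{(PQ)^{n-2}}=T\int_{\RR/\ZZ}S(\alpha)\dd\alpha.
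$$
For $n\geq25$, Lemma \ref{lem:weyl} gives $S(\alpha)\ll R(\alpha)^{-2-1/13}$.
For any $Y\geq1$, the set of $\alpha\in\RR/\ZZ$ with $R(\alpha)\leq Y$ has
measure at most $2Y^2/T$. A dyadic decomposition therefore yields
\begin{equation}\label{eq:minor}
T\int_{R(\alpha)\geq Y}|S(\alpha)|\dd\alpha\ll Y^{-1/13}.
\end{equation}
The case $Y=1$ is the upper bound in the theorem.

Now fix $Y$. The major arcs consist of the points $a/q+\theta/T$ with
$1\leq a\leq q\leq Y$, $\gcd(a,q)=1$ and $|\theta|\leq Y$. They are disjoint
once $T>2Y^3$, and they contain every $\alpha$ with $R(\alpha)\leq Y$. By
Lemma \ref{lem:geom}, dropping the condition $\x\in\cA_1$ changes $S(\alpha)$
by $O(1/P)$. Each residue class modulo $q$ then contributes a Riemann sum, so
that on the major arcs
\begin{equation}\label{eq:major}
S(a/q+\theta/T)=G(a/q)I(\theta)+O_Y(1/P),
\end{equation}
where
\begin{align*}
G(a/q)&=q^{-2n}\sum_{\x,\y\bmod q}e(aF(\x;\y)/q),\\
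I(\theta)&=\int_\Omega w(\x,\y)e(\theta F(\x;\y))\dd\x\dd\y.
\end{align*}
Together with \eqref{eq:minor}, this shows that
\begin{equation}\label{eq:trunc}
\frac{N(w;P,Q)}{(PQ)^{n-2}}=
\sum_{\substack{1\leq a\leq q\leq Y\\ \gcd(a,q)=1}}G(a/q)
\int_{-Y}^YI(\theta)\dd\theta+O_Y(1/P)+O(Y^{-1/13}).
\end{equation}

We have $R(a/q)=q$ when $T\geq q^2$. Take $\theta=0$ in \eqref{eq:major}, for
some fixed weight with non-zero integral, and let $P\to\infty$. Then
Lemma \ref{lem:weyl} gives $G(a/q)\ll q^{-2-1/13}$. Hence the sum in
\eqref{eq:trunc} converges absolutely as $Y\to\infty$. By the Chinese
remainder theorem and orthogonality, its limit is the absolutely convergent
product $\fS$.

Since $\nabla F\neq\0$ on $\Omega$, we may use $F$ as a local coordinate. A
partition of unity then gives $I(\theta)=\int_\RR\rho(t)e(\theta t)\dd t$,
where $\rho\in C_c^\infty(\RR)$ and $\rho(0)=\int w\dd\omega$. So $I$ is
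integrable, and its integral is $\rho(0)$ by Fourier inversion. The theorem
follows on letting first $P$ and then $Y$ tend to infinity in
\eqref{eq:trunc}. \qed

\subsection{Passing to sharp cut-offs}

We now remove the weight and impose the condition $\y\in\cA_2$ in a single
step. Put $\cA=\cA_1\times\cA_2$ and
$$
N(\cD;P,Q)=\#\{(\x,\y)\in\cA:F(\x;\y)=0,\ (\x/P,\y/Q)\in\cD\}.
$$

\begin{lem}\label{lem:sharp}
Let $n>24$, and let $\cD$ be a relatively compact Borel subset of $\Omega$
with $\omega(\partial\cD)=0$. Then $N(\cD;P,Q)\ll_{\cD}(PQ)^{n-2}$ for all
$P,Q\geq1$, and
$$
N(\cD;P,Q)=(\fS\,\omega(\cD)+o(1))(PQ)^{n-2}
$$
as $\min\{P,Q\}\to\infty$.
\end{lem}

\begin{proof}
Exchanging the roles of $\x$ and $\y$ if necessary, we may suppose that
$P\leq Q$. Being a smooth ample divisor, $X$ is geometrically irreducible. It
surjects onto both factors $\PP^{n-1}$, and so Lemma \ref{lem:geom} implies
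that $\dim Z<\dim X$. Hence the closed set
$$
\mathcal Z=\{(\x,\y)\in\Omega:\det(F_\x)\det(F_\y)=0\}
$$
is $\omega$-null, as is the boundary of $\cD\setminus\mathcal Z$. For any
$\eta>0$ we can therefore choose $w_\pm\in C_c^\infty(\Omega)$ with
$$
0\leq w_-\leq\mathbf 1_{\cD\setminus\mathcal Z}\leq w_+,\qquad
\Big|\int w_\pm\dd\omega-\omega(\cD)\Big|<\eta.
$$
As $\mathcal Z$ is invariant under scaling $\x$ and $\y$ separately,
$$
N(w_-;P,Q)\leq N(\cD;P,Q)\leq N(w_+;P,Q).
$$
Both assertions now follow from Theorem \ref{t:2}.
\end{proof}

\section{From boxes to bounded height}\label{s:3}

We can now deduce Theorem \ref{t:1}. For $s,t>0$, the dilation
$(\x,\y)\mapsto(s\x,t\y)$ multiplies the $\omega$-measure of a set by
$(st)^{n-2}$. Summing over dyadic shells, we see that the real density
$$
\sigma_\infty=\omega(\{(\x,\y)\in\Omega:|\x|\leq1,\ |\y|\leq1\})
$$
is finite. The same scaling shows that the map
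$(\x,\y)\mapsto(|\x|^{n-2},|\y|^{n-2})$ pushes $\omega$ forward to
$\sigma_\infty$ times Lebesgue measure on $\RR_{>0}^2$. Let $\cD$ be the
preimage under this map of the region
$$
\{(s,t):\tfrac12<s\leq1,\ \tfrac14<st\leq\tfrac12\}.
$$
Then $\cD$ satisfies the hypotheses of Lemma \ref{lem:sharp}, and
$\omega(\cD)=\frac14\sigma_\infty\log2$.

Let $M(B)$ be the number of $(\x,\y)\in\cA$ with $F(\x;\y)=0$ and
$B/2<(|\x||\y|)^{n-2}\leq B$. It vanishes for $B<1$, so let $B\geq1$. If
$P^{n-2}=\lambda$ and $Q^{n-2}=2B/\lambda$, then $N(\cD;P,Q)$ counts exactly
those of these solutions for which $|\x|^{n-2}\leq\lambda<2|\x|^{n-2}$. Hence
$$
M(B)\log2=\int_1^{2B}
N\big(\cD;\lambda^{\frac1{n-2}},(2B/\lambda)^{\frac1{n-2}}\big)
\frac{\mathrm d\lambda}{\lambda}.
$$
By Lemma \ref{lem:sharp}, the counting function in the integrand is $O(B)$
throughout, and it is $(2\fS\,\omega(\cD)+o(1))B$ uniformly for
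$\log B\leq\lambda\leq B/\log B$. Therefore
\begin{equation}\label{eq:M}
M(B)\ll B\log(2B),\qquad M(B)=(\tfrac12\fS\sigma_\infty+o(1))B\log B.
\end{equation}

Each point of $U(\QQ)$ is represented by four pairs of primitive vectors.
M\"obius inversion thus gives
$$
N_U(B)=\frac14\sum_{k,l\geq1}\mu(k)\mu(l)\sum_{j\geq0}
M\left(\frac B{2^j(kl)^{n-2}}\right).
$$
By \eqref{eq:M} and dominated convergence,
\begin{equation}\label{eq:final}
\lim_{B\to\infty}\frac{N_U(B)}{B\log B}=\frac{\fS\sigma_\infty}{4\zeta(n-2)^2}.
\end{equation}

It remains to recognise this limit as Peyre's constant. The calculation is due
to Schindler \cite[\S 3]{S2}, and we recall it to make clear that it does not
need her lower bound on $n$. Since $\dim X\geq3$, the geometric Picard group
of $X$ is freely generated by $\mathcal O(1,0)$ and $\mathcal O(0,1)$, and
$\operatorname{Br}X=\operatorname{Br}\QQ$; see \cite[\S 2]{S2}. Restricting
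divisors to general fibres of the two projections shows that these classes
also generate the effective cone. As $-K_X=\mathcal O(n-2,n-2)$, Peyre's
constant is
$$
c=\frac{\tau_\infty(X(\RR))}{(n-2)^2}\prod_p(1-p^{-1})^2\tau_p(X(\QQ_p)).
$$
Here the Tamagawa measure $\tau_v$ is given on the chart $x_1=y_1=1$ by the
Leray measure divided by $(|\x|_v|\y|_v)^{n-2}$. If we write points of the
cone $F=0$ as $(s\x,t\y)$, with $(\x,\y)$ in this chart, then the Leray
measure of the cone becomes
$$
(|s\x|_v|t\y|_v)^{n-2}\,\frac{\mathrm ds}{|s|_v}\frac{\mathrm dt}{|t|_v}\dd\tau_v.
$$
For $v=\infty$, integrating over $|s\x|,|t\y|\leq1$ gives
$\sigma_\infty=4(n-2)^{-2}\tau_\infty(X(\RR))$. For $v=p$, integrating over
$|s\x|_p=|t\y|_p=1$ shows that $(1-p^{-1})^2\tau_p(X(\QQ_p))$ is the $p$-adic
density of solutions in which both vectors are primitive. Requiring either
vector to be divisible by $p$ multiplies the density $\sigma_p$ by $p^{2-n}$,
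so by inclusion--exclusion the primitive density is $(1-p^{2-n})^2\sigma_p$.
Thus $c$ equals the right hand side of \eqref{eq:final}.

Finally, every local factor is positive, because $X$ is smooth and has a
rational point. The product converges absolutely, so $c>0$, and
Theorem~\ref{t:1} is proved. \qed

\end{document}
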